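\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\title{Learning the score: rate adaptivity without logarithms\\ on the symmetric location problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The center of a symmetric distribution can sometimes be estimated much faster than $n^{-1/2}$. Kao, Xu and Zhang showed that the rate $n^{-1/\alpha}$ is attainable adaptively, up to logarithmic factors, when the noise satisfies $\E|Z|^\gamma\asymp\gamma^{-\alpha}$. They asked whether the logarithms are necessary and whether discontinuities inside the support can be exploited. We answer both questions with one estimator that has no tuning parameter. For \emph{every} symmetric distribution, it is as accurate as the best monotone estimator designed for that distribution, at the cost of a universal constant factor in the sample size. Under the moment condition this gives the sharp rate $n^{-1/\alpha}$ for $\alpha<2$ and $(n\log n)^{-1/2}$ for $\alpha=2$. It also extends the recent instance-optimality theorem of Wang and Gao, which requires unimodality and a monotone hazard rate. In addition, the estimator attains the Hellinger two-point rate, up to a constant, when that rate is driven by a jump, pole or cusp at an unknown position. In particular, its error is of order $1/n$ for every symmetric density of bounded variation that has a jump.
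\end{abstract}

\section{Introduction}

Suppose we observe $Y_i=\theta_0+Z_i$ for $i=1,\dots,n$, where the $Z_i$ are independent copies of a noise variable $Z$ that is symmetric around $0$. If $Z$ is uniform on $[-1,1]$, the sample midrange has error of order $1/n$. If $Z$ is Gaussian, the best rate is $n^{-1/2}$ and the midrange is far from it. If $Z$ is an equal mixture of the two, the jumps of the density at $\pm1$ again make $1/n$ possible for someone who knows the distribution, but neither the mean nor the midrange achieves it. How much of this can one estimator do without knowing the noise?

\citet{kxz} minimize $\sum_i|Y_i-\theta|^\gamma$ with a data-driven power $\gamma$. Their main result (Theorem 3.1 there) assumes that, for some $\alpha\in(0,2]$,
\begin{equation}\label{eq:moment}
a_1\gamma^{-\alpha}\le \E|Z|^\gamma\le a_2\gamma^{-\alpha}\qquad\text{for all }\gamma\ge1,
\end{equation}
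and bounds the expected error by a multiple of $n^{-1/\alpha}\log^{1+1/\alpha}n$. They leave open whether the logarithmic factor is a real price of adaptation, and whether one can adapt to discontinuities in the interior of the support, as in the mixture above.

We construct a single estimator $\hat\theta$, which does not depend on the confidence level, with three properties.
\begin{enumerate}
\item It satisfies an error bound with a universal constant for every symmetric distribution (Theorem~\ref{thm:main}). Under \eqref{eq:moment} the bound is $n^{-1/\alpha}$ for $\alpha<2$ and $(n\log n)^{-1/2}$ for $\alpha=2$, and these rates are optimal (Corollary~\ref{cor:moment}).
\item For every symmetric distribution, this bound matches a lower bound for all estimators that are nondecreasing in each observation, including those that know the distribution (Theorem~\ref{thm:lower}). Every M-estimator with a convex loss is of this kind.
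\item When the information about $\theta_0$ comes from a singularity of the density, located anywhere, $\hat\theta$ attains the optimal rate among \emph{all} estimators, with no logarithmic factor (Theorem~\ref{thm:sing}).
\end{enumerate}

Section~\ref{sec:method} defines the estimator, Section~\ref{sec:theory} states the rates, and Section~\ref{sec:disc} lists what remains open. The longer proofs are in the supplementary material that follows the references.

\subsection{Literature review}

When the Fisher information is finite, asymptotically efficient adaptation is classical \citep{stein,stone}. \citet{glp} give a finite-sample version in terms of a smoothed Fisher information. For a known irregular density, the benchmark is the Hellinger modulus $\omega$ defined below; see \citet{lecam} and \citet[Chapter VI]{ih}.

Two papers that followed \citet{kxz} are closest to ours. \citet{cv} attain $\omega(Ck\log(n/\delta)\log^2(n)/n)$ with probability $1-\delta$ for mixtures of $k$ symmetric log-concave densities with a common center. This covers the Gaussian and uniform mixture up to logarithms. They also show that the Hellinger benchmark is not attainable over all symmetric unimodal densities. \citet{wg} attain $\omega(C\log(1/\delta)/n)$ for symmetric unimodal densities with a nondecreasing hazard rate. That class contains the log-concave densities, but no distribution satisfying \eqref{eq:moment} with $\alpha<1$ and no density with a jump inside its support. We recover their bound as Corollary~\ref{cor:hazard}. \citet{cs} obtain guarantees for linear regression, up to logarithmic factors.

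Our construction borrows several ideas. Comparing counts in mirrored intervals, and the use of square-root counts, come from \citet{cv}. Weighting dyadic tail levels with a held-out sample comes from \citet{wg}, who combine quantile mid-summaries. We instead place a threshold at the densest window of each level, which is what removes their shape constraint. Our benchmark $G$ is a finite-shift analogue of the antitonic information of \citet{fkxs}, who study asymptotically optimal convex losses. The lower bound uses a least favorable pair in the spirit of \citet{huber}. Estimation by inverting tests of symmetry goes back to \citet{hl}, additive penalties for combining scales to \citet{ds}, and tracking a singularity across scales to \citet{mh}.

\subsection{Notation}

Throughout, $n\ge2$, $\delta\in(0,1/8]$ and $L:=\log(1/\delta)$. The letters $C,c$ denote positive universal constants that may change from line to line, and subscripts such as $C_a$ indicate dependence on a parameter. We set $0/0=0$ and $\inf\emptyset=\infty$. If $Z$ has a density $p$, we write
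\[
H^2(s):=\int\bigl(\sqrt{p(x+s)}-\sqrt{p(x)}\bigr)^2dx,\quad
\chi(s):=\sup_{|u|\le s}H^2(u),\quad
\omega(\epsilon):=\sup\{s:\chi(s)\le\epsilon\}.
\]
We use Le Cam's inequality in the following form. If two distributions have affinity $A=\int\sqrt{dQ_1dQ_2}$, then the two error probabilities of any test based on $n$ observations sum to at least $A^{2n}/2$. Since $1-x\ge4^{-x}$ on $[0,1/2]$ and $4\delta\le e^{-L/3}$, it follows that for $L\le n$ every estimator $\tilde\theta$, even one that knows $p$, satisfies
\begin{equation}\label{eq:twopoint}
\sup_{\theta_0}\Pb\Bigl\{|\tilde\theta-\theta_0|\ge\tfrac12\,\omega\Bigl(\frac{L}{5n}\Bigr)\Bigr\}>\delta .
\end{equation}

\section{Method}\label{sec:method}

Let $m=\lfloor n/2\rfloor$. We use $Y_1,\dots,Y_m$ to choose test functions and $\tilde Y_i:=Y_{m+i}$, $i\le m$, to evaluate them. For $A\subseteq\R$, let $N(A)$ and $\tilde N(A)$ be the numbers of points of the two halves in $A$. Let $\mu(A):=m\,\Pb(Y\in A)$, where $Y=\theta_0+Z$. We do not assume that $Z$ has a density or any moments.

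\subsection{A simple class of tests}

For any function $\phi$, the terms of
\begin{equation}\label{eq:reflect}
\sum_{i=1}^m\bigl\{\phi(\tilde Y_i)-\phi(2t-\tilde Y_i)\bigr\}
\end{equation}
are symmetric around $0$ when $t=\theta_0$. When $t=\theta_0-s/2$, they have mean $\E[\phi(Y)-\phi(Y-s)]$. A good $\phi$ is therefore one that separates the law of $Y$ from its translate. Such a function can be learned with no preliminary estimate of $\theta_0$.

\subsection{Signal-to-noise ratio}

For $s>0$, define
\begin{equation}\label{eq:G}
G(s):=\sup_g\frac{\{\E[g(Z)-g(Z-s)]\}^2}{\E g(Z)^2},\qquad
\rho(\epsilon):=\inf\{s>0:G(s)\ge\epsilon\},
\end{equation}
where $g$ ranges over bounded nondecreasing functions from $\R$ to $[0,\infty)$. The function $G$ is nondecreasing and takes values in $[0,1]$. It plays the role that the inverse asymptotic variance plays in \citet{kxz}. The differences are that the shift is finite and that all monotone scores are allowed, not only powers.

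We will show that $mG(s)$ is controlled by a sum over dyadic tail levels, in which each level contributes through its heaviest window of length $s$. This motivates Step 1 below. Step 2 looks for a singularity, which it recognizes as a local change in the counts that is also visible at coarser scales.

\subsection{Proposed procedure}

Let $\mathcal D=\{1,2,4,\dots\}\cap[1,m]$.

\medskip\noindent\textbf{Step 1 (monotone scores).} For $\lambda\in\mathcal D$ and $j=0,1,2,\dots$, put $k_j=2^j\lambda$ and
\[
M_j(s):=\max\bigl\{N[x,x+s]:\ x\in\R,\ N[x,\infty)\le k_j\bigr\},\qquad
W_\lambda(s):=\sum_{j\ge0}\frac{M_j(s)^2}{k_j}.
\]
The function $W_\lambda$ is a nondecreasing right-continuous step function. For $\kappa\in\mathcal D$ with $\kappa\ge\lambda$, let $\hat s$ be the smallest $s\ge0$ with $W_\lambda(s)\ge\kappa$. Let $w_j=M_j(\hat s)/k_j$. When $w_j>0$, let $x_j$ be a point of the first half at which the maximum $M_j(\hat s)$ is attained. Set $\phi(y)=\sum_jw_j\ind\{y\ge x_j\}$ and
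\[
T^+_{\lambda,\kappa}(t):=\frac{\bigl(\sum_i\{\phi(\tilde Y_i)-\phi(2t-\tilde Y_i)\}\bigr)_+^2}{2\sum_i\{\phi(\tilde Y_i)^2+\phi(2t-\tilde Y_i)^2\}}.
\]
If $\hat s$ does not exist, set $T^+_{\lambda,\kappa}\equiv0$. Let $T^-_{\lambda,\kappa}(t)$ be the same statistic computed from $-Y_1,\dots,-Y_n$ and evaluated at $-t$.

\medskip\noindent\textbf{Step 2 (windows).} For a dyadic interval $I=[i2^j,(i+1)2^j)$, $i,j\in\mathbb Z$, write $I'=I+|I|$ for its right neighbor and
\[
\hat D(I):=\bigl(\sqrt{N(I)}-\sqrt{N(I')}\bigr)^2.
\]
For $\lambda\in\mathcal D$ with $\lambda\ge2$, let $K=\lfloor(\log m)/\sqrt\lambda\rfloor$. Call $I$ \emph{$\lambda$-persistent} if $\hat D(I)\ge\lambda$ and, for each $k=1,\dots,K$, there is a dyadic interval $J_k$ with
\[
|J_k|=2^k|I|,\qquad \dist(I,J_k)\le\lambda|J_k|,\qquad \hat D(J_k)\ge(k+1)\lambda .
\]
Let $I_\lambda$ be the leftmost of the shortest $\lambda$-persistent intervals, and let $U=I_\lambda\cup I_\lambda'$. Set
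\[
T^{\rm w}_\lambda(t):=\max_{\text{intervals }J\subseteq U}\ \frac{\{\tilde N(J)-\tilde N(2t-J)\}^2}{32\{\tilde N(U)+\tilde N(2t-U)\}} .
\]
If there is no shortest $\lambda$-persistent interval, set $T^{\rm w}_\lambda\equiv0$.

\medskip\noindent\textbf{Step 3 (output).} Define
\[
T(t):=\max\Bigl\{\max_{\lambda\le\kappa,\ \pm}\bigl(T^\pm_{\lambda,\kappa}(t)-2\log\kappa\bigr),\ \max_{\lambda\ge2}\bigl(T^{\rm w}_\lambda(t)-2\log\lambda\bigr)\Bigr\}.
\]
This is a step function with finitely many pieces. Output a minimizer $\hat\theta$ of $T$ over $[Y_{(1)},Y_{(n)}]$, breaking ties by any measurable rule.

\subsection{Basic properties of the estimator}

\begin{theorem}\label{thm:basic}
For every symmetric $Z$ and every $x>0$, we have $\Pb\{T(\theta_0)>x\}\le5e^{-x}$. Consequently, if $n\ge5L$, then
\begin{equation}\label{eq:basic}
\Pb\{T(\hat\theta)\le3L\}\ge1-\delta/4 .
\end{equation}
\end{theorem}

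\begin{proof}
Write $\tilde Y_i=\theta_0+\varepsilon_iA_i$, where $A_i\ge0$ and the $\varepsilon_i$ are independent uniform signs, independent of the $A_i$. Condition on the first half and on the $A_i$. At $t=\theta_0$, all denominators are then fixed.

The sum \eqref{eq:reflect} equals $\sum_i\varepsilon_id_i$ with $d_i=\phi(\theta_0+A_i)-\phi(\theta_0-A_i)$. Since $\phi\ge0$, the denominator of $T^+_{\lambda,\kappa}(\theta_0)$ is at least $2\sum_id_i^2$. Hoeffding's inequality gives $\Pb\{T^+_{\lambda,\kappa}(\theta_0)>x\}\le e^{-x}$, and the same holds for $T^-_{\lambda,\kappa}$.

For a window, let $V=\tilde N(U)+\tilde N(2\theta_0-U)$. We have
\[
\tilde N(J)-\tilde N(2\theta_0-J)=\sum_i\varepsilon_i\ind\{\theta_0+A_i\in J\}-\sum_i\varepsilon_i\ind\{\theta_0-A_i\in J\}.
\]
Order the indices by $A_i$. As $J$ ranges over subintervals of $U$, each of the two sums is an increment of a simple random walk with at most $V$ steps. By the maximal form of Hoeffding's inequality, both walks stay within $\pm\sqrt{2Vx}$ except with probability $4e^{-x}$. Hence $\Pb\{T^{\rm w}_\lambda(\theta_0)>x\}\le4e^{-x}$.

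A union bound proves the first claim, because $2\sum_{l\ge0}(l+1)4^{-l}+4\sum_{l\ge1}4^{-l}<5$. Finally, $T(\hat\theta)\le T(\theta_0)$ unless $\theta_0\notin[Y_{(1)},Y_{(n)}]$, which has probability at most $2^{1-n}$, and $5\delta^3+2^{1-n}\le\delta/4$.
\end{proof}

\begin{remark}
The set $\{t:T(t)\le\log(5/\delta)\}$ is a confidence set of level $1-\delta$ for every symmetric distribution. Our error bounds are proved by showing that $T(t)>3L\ge\log(5/\delta)$ for all $t$ far from $\theta_0$. They therefore also bound the radius of this set.
\end{remark}

\section{Adaptive rate of convergence}\label{sec:theory}

\begin{theorem}\label{thm:main}
There is a universal constant $C_0$ such that, for every distribution of $Z$ symmetric around $0$, every $\theta_0$, every $n$ and every $\delta\in(0,1/8]$,
\[
\Pb\Bigl\{|\hat\theta-\theta_0|>\frac12\,\rho\Bigl(\frac{C_0\log(1/\delta)}{n}\Bigr)\Bigr\}\le\delta .
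\]
\end{theorem}

The proof is in Section~\ref{sec:pfmain}. The reason no logarithm appears is as follows. Selecting the heaviest window at level $j$ inflates its count by about $\lambda+\log k_j$. These errors enter $W_\lambda$ only through $\sum_j(\lambda+\log k_j)^2/k_j$, which is $O(\lambda)$ however many levels there are. With $\lambda\asymp L$, the learned score is therefore within a constant factor of the best one.

\subsection{On the moment condition}

For $\epsilon\in(0,1]$, let $r_\alpha(\epsilon)=\epsilon^{1/\alpha}$ if $\alpha<2$, and $r_2(\epsilon)=\sqrt{\epsilon/\log(e/\epsilon)}$. Condition \eqref{eq:moment} forces $|Z|\le1$, so the next result applies to it.

\begin{corollary}\label{cor:moment}
Let $\alpha\in(0,2]$. Suppose $Z$ is symmetric, $|Z|\le1$, and $\E|Z|^\gamma\ge a_1\gamma^{-\alpha}$ for all $\gamma\ge1$. Then, for $L\le n$,
\[
\Pb\bigl\{|\hat\theta-\theta_0|>C_{a_1,\alpha}\,r_\alpha(L/n)\bigr\}\le\delta,
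\qquad\text{and}\qquad
\E|\hat\theta-\theta_0|\le C_{a_1,\alpha}\,r_\alpha(1/n).
\]
\end{corollary}

The proof is in Section~\ref{sec:pfex}. Compared with \citet[Theorem 3.1]{kxz}, the factor $\log^{1+1/\alpha}n$ is gone, the upper moment bound is needed only to fix the support, and the rate at $\alpha=2$ is faster than $n^{-1/2}$.

\begin{remark}
The density $p(x)\propto(1-|x|)_+^{\alpha-1}$ satisfies \eqref{eq:moment}. For small $s$, it has $H^2(s)\asymp s^\alpha$ when $\alpha<2$ \citep[Section 3.1]{kxz} and $H^2(s)\asymp s^2\log(1/s)$ when $\alpha=2$ \citep[Section 1]{wg}. By \eqref{eq:twopoint}, the dependence on $n$ and $\delta$ in Corollary~\ref{cor:moment} cannot be improved, even when $p$ is known.
\end{remark}

\subsection{Comparison with estimators that know the noise}

Call an estimator \emph{monotone} if it is nondecreasing in each observation. Examples are M-estimators with a convex loss (taking, say, the midpoint of the minimizers), linear combinations of order statistics with nonnegative weights, and the Hodges--Lehmann estimator. The function $G$ limits all of them.

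\begin{theorem}\label{thm:lower}
Let $Z$ be symmetric, and let $\tilde\theta$ be a monotone estimator based on $n'$ observations, which may depend on the law of $Z$. For every $s>0$,
\[
\max_{\theta_0\in\{0,s\}}\Pb\{|\tilde\theta-\theta_0|\ge s/2\}\ge\tfrac14\{1-G(s)\}^{2n'} .
\]
Consequently, if $\sup_{\theta_0}\Pb\{|\tilde\theta-\theta_0|\ge r\}\le\delta$ for some $r>0$, then
\[
\sup_{\theta_0}\Pb\{|\hat\theta-\theta_0|>r\}\le\delta\qquad\text{whenever }n\ge12C_0\max(n',L).
\]
\end{theorem}

The proof is in Section~\ref{sec:pflower}. Thus no choice of the power $\gamma$, and no other convex loss, can save more than a constant factor in sample size over $\hat\theta$, whatever the symmetric distribution. Under a shape constraint, the same is true of all estimators.

\begin{corollary}\label{cor:hazard}
Suppose $Z$ has a symmetric unimodal density $p$ whose hazard rate $p(x)/\Pb(Z>x)$ is nondecreasing. Then $H^2(s)\le8G(s)$ for all $s>0$. Hence $|\hat\theta-\theta_0|\le\frac12\omega(8C_0L/n)$ with probability at least $1-\delta$.
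\end{corollary}

The proof is in Section~\ref{sec:pfex}. The error bound here is that of \citet[Theorem 1]{wg}, now attained for all $\delta$ by the same estimator.

\subsection{Singularities at unknown positions}

A monotone score cannot isolate a jump in the bulk of the distribution, and this is the purpose of Step 2. For $a\in(0,1/2]$, say that a density $p$ satisfies \emph{condition $(S_a)$} if there are $x_0\in\R$ and $s_0>0$ such that $\chi(s_0)\ge a$ and, for all $s\in(0,s_0]$,
\begin{equation}\label{eq:S}
\text{(i)}\ \ \chi(as)\le\frac{\chi(s)}2,\qquad
\text{(ii)}\ \ \int_{|x-x_0|\le s/a}\bigl(\sqrt{p(x+s)}-\sqrt{p(x)}\bigr)^2dx\ge a\chi(s).
\end{equation}
Part (i) says that the Hellinger distance decays at least polynomially. Part (ii) says that a fixed fraction of it comes from the neighborhood of one point. No smoothness, unimodality or tail condition is imposed.

\begin{theorem}\label{thm:sing}
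Suppose $Z$ has a symmetric density satisfying $(S_a)$. Then, for every $\theta_0$ and whenever $\log(1/\delta)\le c_an$,
\[
\Pb\Bigl\{|\hat\theta-\theta_0|>C_a\,\omega\Bigl(\frac{\log(1/\delta)}{n}\Bigr)\Bigr\}\le\delta .
\]
\end{theorem}

The estimator does not know $a$, $x_0$ or $s_0$. By (i), $\omega(L/(5n))\ge a^3\omega(L/n)$ in this range, so \eqref{eq:twopoint} shows that the bound is optimal up to the constant. The proof is in Section~\ref{sec:pfsing}. A scan over all intervals would cost a factor $\log n$. Persistence avoids this cost, because a false detection must contain a spurious interval next to a genuine one, and there are few genuine ones.

\begin{proposition}\label{prop:ex}
Let $\beta\in(0,2)$. Suppose that $H^2(s)=O(s^\beta)$ as $s\downarrow0$, and that for some $x_0$ and constants $d,c_+,c_-$,
\[
\sqrt{p(x_0+u)}=d+\{c_\pm+o(1)\}|u|^{(\beta-1)/2}\qquad\text{as }u\to0^\pm .
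\]
Assume $c_+\ne c_-$ if $\beta=1$, and $(c_+,c_-)\ne(0,0)$ otherwise. Then $(S_a)$ holds for some $a$, and $\omega(\epsilon)\asymp\epsilon^{1/\beta}$ as $\epsilon\downarrow0$.
\end{proposition}

The proof is in Section~\ref{sec:pfex}. The cases $\beta<1$, $\beta=1$ and $\beta>1$ describe a pole, a jump, and a cusp or zero. For a symmetric $p$, the error of $\hat\theta$ is $O_p(n^{-1/\beta})$ in each case.

\begin{example}
If $p$ has bounded variation, then $H^2(s)\le\int|p(x+s)-p(x)|\,dx=O(s)$. So for every symmetric density of bounded variation with at least one jump, $|\hat\theta-\theta_0|\le C_pL/n$ with probability at least $1-\delta$, provided $L\le c_pn$. This includes the Gaussian and uniform mixture posed by \citet{kxz}, for which the bound of \citet{cv} is of order $\log^3(n)/n$ at fixed $\delta$.
\end{example}

\section{Discussion}\label{sec:disc}

Logarithmic factors are not a price of adaptation, either under the moment condition or for singularities in the interior. Several questions remain.
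\begin{itemize}
\item The constant in Theorem~\ref{thm:sing} depends on $a$. Our results therefore do not contain the bound of \citet{cv}, which is uniform over mixtures of $k$ log-concave densities. We do not determine the optimal logarithmic factor for that class.
\item We rely on exact symmetry. The estimator of \citet{kxz} also converges to the mean under asymmetric noise, and we make no such claim.
\item We have not optimized constants or running time, and we have not studied the procedure numerically.
\item A version of Theorem~\ref{thm:main} for linear regression could remove the logarithms in the log-concave result of \citet{cs}. The difficulty is that the score must then be learned from residuals.
\end{itemize}

\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\Large Supplementary material\end{center}

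\section{Supporting lemma on counts}

For an interval $I$, let $I^\uparrow=\{y:y\ge x\text{ for some }x\in I\}$.

\begin{lemma}\label{lem:count}
The following hold for any distribution of $Y$.
\begin{enumerate}
\item[(a)] For a Borel set $A$ and $x>0$, we have $\Pb\{|\sqrt{N(A)}-\sqrt{\mu(A)}|\ge\sqrt x\}\le2e^{-x}$.
\item[(b)] For $x\ge1$, there is an event $\mathcal E_x$ of probability at least $1-e^{-x}$ on which, for all intervals $I$,
\[
\bigl|\sqrt{N(I)}-\sqrt{\mu(I)}\bigr|\le C\sqrt{x+\log(1+\mu(I^\uparrow))}.
\]
\item[(c)] For a fixed interval $A$ and $x>0$, with probability at least $1-4e^{-x}$, all intervals $J\subseteq A$ satisfy $|N(J)-\mu(J)|\le C\{\sqrt{x\mu(A)}+x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is due to \citet{okamoto}. It follows from the Chernoff bound, since the Kullback--Leibler divergence between Bernoulli$(q)$ and Bernoulli$(q')$ is at least $(\sqrt q-\sqrt{q'})^2$.

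For (b), write $Y_i=Q(\xi_i)$, with $Q$ nonincreasing and $\xi_i$ uniform on $(0,m)$. Then $Q^{-1}(I)$ is an interval of length $\mu(I)$ contained in $(0,\mu(I^\uparrow)]$. Apply (a) to the counts of the $\xi_i$ in each interval with integer endpoints $0\le i<j\le m$, with $x+2+3\log j$ in place of $x$. The total failure probability is at most $2e^{-x-2}\sum_jj^{-2}\le e^{-x}$. The interval $Q^{-1}(I)$ lies between two such intervals, the inner one possibly empty. Their lengths are within $2$ of $\mu(I)$ and their right endpoints are at most $1+\mu(I^\uparrow)$. This proves (b).

For (c), part (a) gives $|N(A)-\mu(A)|\le2\sqrt{x\mu(A)}+x$ except with probability $2e^{-x}$. Given $N(A)$, the Dvoretzky--Kiefer--Wolfowitz inequality \citep{massart} gives $\sup_J|N(J)-N(A)\mu(J)/\mu(A)|\le\sqrt{2xN(A)}$ except with probability $2e^{-x}$. Combining the two bounds proves (c).
\end{proof}

\section{Supplementary material for Section~\ref{sec:theory}}

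\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

Fix $\lambda\in\mathcal D$, and let $k_j=2^j\lambda$. A \emph{half-line} means an open or closed upper half-line, $\R$, or $\emptyset$. Suppose that $\mathcal E_\lambda$ occurs, that $j\ge0$, and that $A$ is a half-line with $\min\{N(A),\mu(A)\}\le k_j$. Since $k_j\ge\lambda\ge1$, Lemma~\ref{lem:count}(b) gives
\begin{equation}\label{eq:tail}
\max\{N(A),\mu(A)\}\le Ck_j .
\end{equation}
Applying it again, every interval $I\subseteq A$ satisfies
\begin{equation}\label{eq:window}
N(I)\ge\tfrac12\mu(I)-C\Delta_j,\qquad\mu(I)\ge\tfrac12N(I)-C\Delta_j,
\end{equation}
where $\Delta_j:=\lambda+\log k_j$. Because $\Delta_j\le(j+2)\lambda$,
\begin{equation}\label{eq:sum}
\sum_{j\ge0}\Delta_j^2/k_j\le C\lambda .
\end{equation}

\begin{lemma}\label{lem:GW}
On $\mathcal E_\lambda$, we have $mG(s)\le C\{W_\lambda(s)+\lambda\}$ for all $s>0$.
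\end{lemma}

\begin{proof}
Extend $k_j=2^j\lambda$ to $j\in\mathbb Z$. Let $M_j^*$ be the supremum of $\mu(A\setminus(A+s))$ over half-lines $A$ with $\mu(A)\le k_j$. Replacing $Z$ by $Y$ in \eqref{eq:G} does not change $G$.

Let $g\ge0$ be bounded and nondecreasing. Its level sets $A_v=\{g>v\}$ are nested half-lines. Let $b_j$ be the Lebesgue measure of $\{v>0:k_{j-1}<\mu(A_v)\le k_j\}$. Then
\begin{align*}
m\E[g(Y)-g(Y-s)]&=\int_0^\infty\mu(A_v\setminus(A_v+s))\,dv\le\sum_{j\in\mathbb Z}b_jM_j^*,\\
m\E g(Y)^2&=\int_0^\infty\!\!\int_0^\infty\mu(A_v\cap A_{v'})\,dv\,dv'\ge\frac12\sum_{j\in\mathbb Z}b_j^2k_j .
\end{align*}
By the Cauchy--Schwarz inequality, and since $M_j^*\le k_j$ and $\sum_{j<0}k_j=\lambda$,
\begin{equation}\label{eq:hardy}
mG(s)\le2\sum_{j\in\mathbb Z}\frac{(M_j^*)^2}{k_j}\le2\lambda+2\sum_{j\ge0}\frac{(M_j^*)^2}{k_j}.
\end{equation}

Now let $j\ge0$ and $\mu(A)\le k_j$. By \eqref{eq:tail}, $N(A)\le k_{j+j_0}$ for a universal integer $j_0\ge0$. If $N(A)>0$, let $x$ be the smallest point of the first half in $A$. Then $N[x,\infty)=N(A)$, and all points of the first half in $A\setminus(A+s)$ lie in $[x,x+s]$. So $N(A\setminus(A+s))\le M_{j+j_0}(s)$, which also holds if $N(A)=0$. By \eqref{eq:window}, $M_j^*\le2M_{j+j_0}(s)+C\Delta_j$. Substitute this in \eqref{eq:hardy} and use \eqref{eq:sum}.
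\end{proof}

\begin{lemma}\label{lem:power}
There are universal constants $C_1\ge1$ and $c_1>0$ with the following property. Let $\kappa\in\mathcal D$ with $\kappa\ge C_1\lambda$. Condition on a first half for which $\mathcal E_\lambda$ occurs and $\hat s<s$. Then, with probability at least $1-2e^{-\lambda}$, we have $T^+_{\lambda,\kappa}(t)\ge c_1\kappa$ for all $t\le\theta_0-s/2$.
\end{lemma}

\begin{proof}
As $t$ decreases, the numerator of $T^+_{\lambda,\kappa}(t)$ does not decrease and the denominator does not increase. It therefore suffices to treat $t=\theta_0-s/2$. For this $t$, the variable $2t-\tilde Y_i$ has the law of $Y-s$.

Let $W=W_\lambda(\hat s)=\sum_jw_j^2k_j\ge\kappa$. By the Cauchy--Schwarz inequality,
\[
0\le\phi\le\sum_jw_j\le\sqrt{2W/\lambda}.
\]
By \eqref{eq:tail}, $\mu[x_j,\infty)\le Ck_j$. Hence
\[
m\E\phi(Y-s)^2\le m\E\phi(Y)^2\le C\sum_{i,j}w_iw_j\sqrt{k_ik_j}\,2^{-|i-j|/2}\le CW .
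\]
Since $[x_j,x_j+s)\supseteq[x_j,x_j+\hat s]$, the bounds \eqref{eq:window} and \eqref{eq:sum} give
\[
m\E[\phi(Y)-\phi(Y-s)]=\sum_jw_j\,\mu[x_j,x_j+s)\ge\sum_jw_j\Bigl(\frac{w_jk_j}2-C\Delta_j\Bigr)\ge\frac W2-C\sqrt{W\lambda}.
\]

We apply Bernstein's inequality twice. The terms of \eqref{eq:reflect} are bounded by $\sqrt{2W/\lambda}$ and have total variance at most $CW$. So their sum is at least $W/2-C\sqrt{W\lambda}$, except with probability $e^{-\lambda}$. The terms of the denominator are bounded by $CW/\lambda$, with total mean at most $CW$ and total variance at most $CW^2/\lambda$. So the denominator is at most $CW$, except with probability $e^{-\lambda}$. For $C_1$ large, the sum \eqref{eq:reflect} is at least $W/4$, and thus $T^+_{\lambda,\kappa}(t)\ge c_1W\ge c_1\kappa$.
\end{proof}

\begin{proposition}\label{prop:far}
There is a universal $C_0\ge5$ such that, for each $s>\rho(C_0L/n)$, with probability at least $1-\delta/4$ we have $T(t)>3L$ for all $t$ with $|t-\theta_0|\ge s/2$.
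\end{proposition}

\begin{proof}
There is $u<s$ with $G(u)\ge C_0L/n$. In particular $n\ge C_0L$. Choose powers of two $\lambda\in[3L,6L)$ and $\kappa\in[C_2\lambda,2C_2\lambda)$. Here $C_2\ge C_1$ is a universal constant, large enough that $c_1\kappa-2\log\kappa>\lambda$.

For $C_0$ large, we have $\kappa\le m$, and Lemma~\ref{lem:GW} gives $W_\lambda(u)\ge\kappa$ on $\mathcal E_\lambda$. So $\hat s\le u<s$ on that event. By Lemma~\ref{lem:power}, $T(t)>3L$ for all $t\le\theta_0-s/2$, except with probability $3e^{-\lambda}$. The negated data have center $-\theta_0$ and the same noise law, so $T^-_{\lambda,\kappa}$ handles $t\ge\theta_0+s/2$ in the same way. Finally, $6e^{-\lambda}\le6\delta^3\le\delta/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\rho(C_0L/n)=\infty$, there is nothing to prove. Otherwise $n\ge C_0L\ge5L$. Proposition~\ref{prop:far} and \eqref{eq:basic} then give $\Pb\{|\hat\theta-\theta_0|\ge s/2\}\le\delta/2$ for every $s>\rho(C_0L/n)$. Let $s$ decrease to $\rho(C_0L/n)$.
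\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:pflower}

Let $V=Z+s/2$, let $\nu$ be the law of $|V|$, and let $\sigma(u)=\E[\operatorname{sgn}V\mid|V|=u]$. Let $\mathcal C$ be the closure in $L_2(\nu)$ of the cone of bounded nondecreasing functions $h:[0,\infty)\to[0,\infty)$. Let $\sigma^*$ be the projection of $\sigma$ onto $\mathcal C$. Then
\begin{equation}\label{eq:proj}
\langle\sigma-\sigma^*,h\rangle\le0\ \text{ for all }h\in\mathcal C,\qquad\langle\sigma,\sigma^*\rangle=\|\sigma^*\|^2 .
\end{equation}
Also $0\le\sigma^*\le1$, because $\min(\sigma^*,1)$ lies in $\mathcal C$ and is at least as close to $\sigma$.

For a bounded nondecreasing $h\ge0$, put $g(z)=h(z+s/2)$ if $z>-s/2$, and $g(z)=0$ otherwise. By symmetry of $Z$,
\[
\langle\sigma,h\rangle=\E g(Z)-\E g(-Z-s)=\E[g(Z)-g(Z-s)],\qquad\E g(Z)^2\le\|h\|^2 .
\]
So $\langle\sigma,h\rangle\le\sqrt{G(s)}\,\|h\|$, and this extends to all of $\mathcal C$ by continuity. Taking $h=\sigma^*$ gives $\|\sigma^*\|^2\le G(s)$.

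Let $V^*=\xi R$, where $R\sim\nu$ and $\xi\in\{-1,1\}$ satisfies $\E[\xi\mid R]=\sigma^*(R)$. For $u>0$, apply \eqref{eq:proj} with $h=\ind_{[u,\infty)}$ to get
\[
\Pb(V\ge u)=\tfrac12\langle1+\sigma,h\rangle\le\Pb(V^*\ge u),\qquad
\Pb(V\le-u)=\tfrac12\langle1-\sigma,h\rangle\ge\Pb(V^*\le-u).
\]
Hence we can couple the two variables so that $V\le V^*$. The affinity between the laws of $V^*$ and $-V^*$ is at least that between the laws of $(\xi,R)$ and $(-\xi,R)$. The latter equals
\[
\E\sqrt{1-\sigma^*(R)^2}\ge1-\|\sigma^*\|^2\ge1-G(s).
\]

The observations are distributed as $s/2+V_i$ when $\theta_0=s$, and as $s/2-V_i$ when $\theta_0=0$. By monotonicity of $\tilde\theta$ and Le Cam's inequality,
\begin{align*}
&\Pb_{\theta_0=s}(\tilde\theta\le s/2)+\Pb_{\theta_0=0}(\tilde\theta>s/2)\\
&\qquad\ge\Pb\bigl\{\tilde\theta\bigl((s/2+V_i^*)_i\bigr)\le s/2\bigr\}+\Pb\bigl\{\tilde\theta\bigl((s/2-V_i^*)_i\bigr)>s/2\bigr\}\ge\tfrac12\{1-G(s)\}^{2n'} .
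\end{align*}
This proves the first claim. For the second, take $s=2r$. Then $\{1-G(2r)\}^{2n'}\le4\delta\le e^{-L/3}$, so
\[
G(2r)\ge1-e^{-L/(6n')}\ge\frac{L}{12\max(n',L)}\ge\frac{C_0L}{n}.
\]
Thus $\rho(C_0L/n)\le2r$, and Theorem~\ref{thm:main} applies. \qed

\subsection{Proof of Theorem~\ref{thm:sing}}\label{sec:pfsing}

Let $f$ be the square root of the density of $Y$, and let $y_0=\theta_0+x_0$. For a dyadic interval $I$, put $D(I)=(\sqrt{\mu(I)}-\sqrt{\mu(I')})^2$. We first record some elementary facts.

The function $\chi$ is continuous and nondecreasing, with $\chi(0)=0$ and $\chi\le2$. The triangle inequality gives the first bound below. Iterating \eqref{eq:S}(i) gives the second, with $\eta=\log2/\log(1/a)$:
\begin{equation}\label{eq:growth}
\chi(ks)\le k^2\chi(s)\quad(k\in\mathbb N),\qquad\chi(u)\le2(u/s)^\eta\chi(s)\quad(0<u\le s\le s_0).
\end{equation}
For $0<\lambda<am$, the radius $R_\lambda:=\omega(\lambda/m)$ lies in $(0,s_0)$ and satisfies $m\chi(R_\lambda)=\lambda$. By the triangle inequality in $L_2(A)$, and in $L_2(I)$ for each $I$,
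\begin{equation}\label{eq:dp}
\bigl|\sqrt{\mu(A+s)}-\sqrt{\mu(A)}\bigr|\le\sqrt{m\chi(|s|)},\qquad\sum_{I\text{ dyadic},\ |I|=\ell}D(I)\le m\chi(\ell).
\end{equation}
Finally, Lemma~\ref{lem:count}(a) gives, for each fixed dyadic $I$,
\begin{equation}\label{eq:Ddev}
\Pb\Bigl\{\Bigl|\sqrt{\hat D(I)}-\sqrt{D(I)}\Bigr|\ge\sqrt x\Bigr\}\le4e^{-x/4}.
\end{equation}

The first lemma shows that the singularity is visible in the expected counts at every scale.

\begin{lemma}\label{lem:witness}
There is $b\in(0,1)$, depending only on $a$, with the following property. For every dyadic length $\ell\le bs_0$, some dyadic interval $J$ satisfies $|J|=\ell$, $\dist(J,y_0)\le\ell/b$ and $D(J)\ge bm\chi(\ell)$.
\end{lemma}

\begin{proof}
Let $f_\ell$ be the function that equals the root mean square of $f$ on each dyadic interval of length $\ell$. On such an interval $I$, the root mean square and the mean of $f$ differ by at most the standard deviation of $f$. Hence
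\[
\int_I(f-f_\ell)^2\le\frac1\ell\int_I\int_I\{f(x)-f(y)\}^2dx\,dy .
\]
Summing over $I$ gives $\|f-f_\ell\|_2^2\le\ell^{-1}\int_{-\ell}^\ell H^2(u)\,du\le2\chi(\ell)$.

Fix an integer $k$, depending only on $a$, with $2k^{-\eta}\le a/32$. Let $s=k\ell$, and take $b\le1/k$ so that $s\le s_0$. By \eqref{eq:growth}, $\|f-f_\ell\|_2\le\frac14\sqrt{a\chi(s)}$. With $A=[y_0-s/a,y_0+s/a]$, condition \eqref{eq:S}(ii) then yields
\[
\|f_\ell(\cdot+s)-f_\ell\|_{L_2(A)}\ge\tfrac12\sqrt{a\chi(s)} .
\]
Split the shift $s$ into $k$ shifts of length $\ell$. For some $0\le i<k$,
\[
\int_{A+i\ell}\{f_\ell(y+\ell)-f_\ell(y)\}^2dy\ge\frac{a\chi(s)}{4k^2}\ge\frac{a\chi(\ell)}{4k^2}.
\]
The integral of the same function over a dyadic interval $J$ of length $\ell$ is $D(J)/m$. The set $A+i\ell$ meets at most $2k/a+2$ such intervals, all within distance $(k/a+k)\ell$ of $y_0$. One of them has the required property if $b$ is small enough.
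\end{proof}

The second lemma shows that Step 2 finds a real feature at the right scale.

\begin{lemma}\label{lem:locate}
There are constants $B\ge1$, $\lambda_0$ and $c_*\le a/2$, depending only on $a$, with the following property. For each $\lambda\in\mathcal D\cap[\lambda_0,c_*m]$, with probability at least $1-e^{-c\lambda}$, the interval $I_\lambda$ exists and satisfies
\begin{equation}\label{eq:located}
|I_\lambda|\le2BR_\lambda,\qquad D(I_\lambda)\ge\lambda/4 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $B\ge1$ so that $\frac b2(2^kB)^\eta\ge4(k+1)$ for all $k\ge0$. Let $\ell$ be the dyadic length in $[BR_\lambda,2BR_\lambda)$.

\medskip\noindent\textbf{Step 1: all scales are in range.} We claim that $2^K\ell\le bs_0$. By \eqref{eq:growth}, $a\le\chi(s_0)\le(2s_0/R_\lambda)^2\lambda/m$, so $R_\lambda\le2s_0\sqrt{\lambda/(am)}$. If $K=0$, the claim follows by taking $c_*$ small. If $K\ge1$, then $\lambda\le\log^2m$, and $2^K\le m^{1/4}$ once $\lambda_0\ge16$. Hence $2^K\ell\le C_as_0m^{-1/4}\log m$. Since $m\ge\lambda_0$, the claim follows by taking $\lambda_0$ large.

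\medskip\noindent\textbf{Step 2: a persistent interval of length $\ell$ exists.} For $0\le k\le K$, let $J_k$ be the interval of length $2^k\ell$ given by Lemma~\ref{lem:witness}. By \eqref{eq:growth},
\[
D(J_k)\ge bm\chi(2^k\ell)\ge\tfrac b2(2^kB)^\eta\lambda\ge4(k+1)\lambda .
\]
Also $\dist(J_0,J_k)\le2|J_k|/b\le\lambda|J_k|$ if $\lambda_0\ge2/b$. By \eqref{eq:Ddev}, $J_0$ is $\lambda$-persistent except with probability $\sum_{k\ge0}4e^{-(k+1)\lambda/4}$.

The observations are almost surely distinct, and $\hat D(I)\ge2$ forces two of them into $I$ or into $I'$. So the lengths of persistent intervals are bounded away from zero. When $J_0$ is persistent, $I_\lambda$ therefore exists and $|I_\lambda|\le\ell$.

\medskip\noindent\textbf{Step 3: short persistent intervals are not spurious.} Note that $(K+1)\lambda\ge\max(\lambda,\sqrt\lambda\log m)$. Apply Lemma~\ref{lem:count}(b) with $x=c'\lambda$, where $c'$ is a small universal constant and $\lambda_0$ is large. Except with probability $e^{-c'\lambda}$,
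\begin{equation}\label{eq:unif}
\Bigl|\sqrt{\hat D(J)}-\sqrt{D(J)}\Bigr|\le\tfrac12\sqrt{(K+1)\lambda}\qquad\text{for all dyadic }J .
\end{equation}
Suppose that \eqref{eq:unif} holds and that some persistent $I$ has $|I|\le\ell$ and $D(I)<\lambda/4$. Now let $J_0=I$, and let $J_1,\dots,J_K$ be the intervals in the definition of persistence. Call $J_k$ \emph{genuine} if $D(J_k)\ge(k+1)\lambda/4$. Then $J_K$ is genuine by \eqref{eq:unif}, while $J_0$ is not. So for some $1\le k\le K$, the interval $J_k$ is genuine and $J_{k-1}$ is not. This pair satisfies
\begin{enumerate}
\item[(1)] $|J_k|\le2^k\ell$ and $D(J_k)\ge\lambda/4$;
\item[(2)] $|J_{k-1}|=|J_k|/2$ and $\dist(J_{k-1},J_k)\le\lambda|J_{k-1}|+|I|+\lambda|J_k|\le2\lambda|J_k|$;
\item[(3)] $\sqrt{\hat D(J_{k-1})}-\sqrt{D(J_{k-1})}\ge\frac12\sqrt{k\lambda}$.
\end{enumerate}
For each $k$, conditions (1) and (2) restrict the pair to a deterministic family. By \eqref{eq:dp} and \eqref{eq:growth}, the number of intervals satisfying (1) is at most
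\[
\frac{4m}\lambda\sum_{i\ge0}\chi(2^{k-i}\ell)\le C_a\frac m\lambda\chi(2^k\ell)\le C_a4^k .
\]
Each of them has at most $C\lambda$ partners satisfying (2). For a fixed pair, (3) has probability at most $4e^{-k\lambda/16}$ by \eqref{eq:Ddev}. The probability that some pair satisfies (1)--(3) is thus at most $C_a\lambda\sum_{k\ge1}4^ke^{-k\lambda/16}$, which is at most $e^{-\lambda/32}$ for $\lambda_0$ large. Adding the failure probabilities proves the lemma.
\end{proof}

The third lemma shows that the window excludes every center at distance of order $R_\lambda$.

\begin{lemma}\label{lem:wpower}
Let $\lambda$ be as in Lemma~\ref{lem:locate}, and condition on a first half for which \eqref{eq:located} holds. With probability at least $1-8e^{-c_a\lambda}$, we have $T^{\rm w}_\lambda(t)\ge c_a\lambda$ for all $t$ such that
\[
a^7R_\lambda\le2|t-\theta_0|\le a^6R_\lambda .
\]
\end{lemma}

\begin{proof}
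Write $I=I_\lambda$, $U=I\cup I'$, $v=\mu(U)$ and $h=a^6R_\lambda$. By \eqref{eq:S}(i), $m\chi(h)\le\lambda/64$. Since $m\chi(|I|)\ge D(I)\ge\lambda/4$, we have $h<|I|$. Moreover, $v\ge D(I)\ge\lambda/4$ and
\[
|\mu(I)-\mu(I')|=\sqrt{D(I)}\bigl(\sqrt{\mu(I)}+\sqrt{\mu(I')}\bigr)\ge\tfrac12\sqrt{\lambda v}.
\]

Fix $t$ in the stated range and let $s=2(\theta_0-t)$. Suppose $s>0$; for $s<0$, exchange the roles of $I$ and $I'$. Let $k=\lfloor|I|/s\rfloor$, so that $1\le k\le2B/a^7$. The intervals $I,I+s,\dots,I+ks$ all lie in $U$, and the last one is a translate of $I'$ by less than $h$. By \eqref{eq:dp},
\[
|\mu(I+ks)-\mu(I')|\le\sqrt{\lambda/64}\cdot2\sqrt v=\tfrac14\sqrt{\lambda v}.
\]
Hence $|\mu(I)-\mu(I+ks)|\ge\frac14\sqrt{\lambda v}$. By telescoping, some $J=I+is\subseteq U$ satisfies
\begin{equation}\label{eq:signal}
|\mu(J)-\mu(J+s)|\ge\tau\sqrt{\lambda v},\qquad\tau:=a^7/(8B).
\end{equation}

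The interval $U^*=(U-h)\cup(U+h)$ does not depend on $t$, and it contains $U$ and $U+s$. By \eqref{eq:dp}, $\mu(U^*)\le2(\sqrt v+\sqrt{\lambda/64})^2\le4v$. Let $N^\circ$ count the points $2\theta_0-\tilde Y_i$, which are independent copies of $Y$. Then $\tilde N(2t-A)=N^\circ(A+s)$ for every set $A$.

Apply Lemma~\ref{lem:count}(c) on $U^*$ to both $\tilde N$ and $N^\circ$, with $x=c_a\lambda$. Recall that $\lambda\le4v$, and take $c_a$ small. Except with probability $8e^{-c_a\lambda}$, both counts are within $\frac\tau4\sqrt{\lambda v}$ of $\mu$ on all subintervals of $U^*$. On this event, simultaneously for all $t$ in the range, \eqref{eq:signal} gives
\[
|\tilde N(J)-\tilde N(2t-J)|\ge\tfrac\tau2\sqrt{\lambda v},\qquad\tilde N(U)+\tilde N(2t-U)\le9v .
\]
Therefore $T_\lambda^{\rm w}(t)\ge\tau^2\lambda/1152$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Let $\lambda_1$ be the smallest power of two that is at least $C_aL$, and let $\lambda_2$ be the largest that is at most $c_*m$. We take $C_a$ large, and then take the constant in the hypothesis $L\le c_an$ small. This ensures that $\lambda_0\le\lambda_1\le\lambda_2$ and $n\ge5L$.

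\medskip\noindent\textbf{Nearby centers.} Apply Lemmas~\ref{lem:locate} and~\ref{lem:wpower} to every $\lambda\in\mathcal D\cap[\lambda_1,\lambda_2]$. For $C_a$ large, the failure probabilities sum to at most $\delta/4$, and the lower bound in Lemma~\ref{lem:wpower} exceeds $3L+2\log\lambda$ for each such $\lambda$. By \eqref{eq:S}(i), $aR_{2\lambda}\le R_\lambda$, so consecutive ranges $[a^7R_\lambda,a^6R_\lambda]$ overlap. With probability at least $1-\delta/4$, therefore,
\[
T(t)>3L\qquad\text{whenever}\quad a^7R_{\lambda_1}\le2|t-\theta_0|\le s_1:=a^6R_{\lambda_2}.
\]

\medskip\noindent\textbf{Distant centers.} By \eqref{eq:growth}, $c_*/2\le\chi(R_{\lambda_2})\le4(R_{\lambda_2}/s_0)^\eta$. So $s_1/s_0$ is bounded below in terms of $a$. Condition \eqref{eq:S}(ii) at $s_0$ shows that $Z$ falls in some interval of length $3s_0/a$ with probability at least $a^2/2$. Hence some interval $[x,x+s_1/2)$ has probability at least $q$, where $q>0$ depends only on $a$.

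Taking $g=\ind_{[x,\infty)}$ in \eqref{eq:G} gives $G(s_1/2)\ge q^2$, which is at least $C_0L/n$ if $L/n$ is small enough in terms of $a$. Thus $s_1>\rho(C_0L/n)$. By Proposition~\ref{prop:far}, with probability at least $1-\delta/4$, we have $T(t)>3L$ whenever $2|t-\theta_0|\ge s_1$.

\medskip
Together with \eqref{eq:basic}, the two parts give $|\hat\theta-\theta_0|\le R_{\lambda_1}$ with probability at least $1-\delta$. Since $\lambda_1/m$ is at most a constant multiple of $L/n$, the second bound in \eqref{eq:growth} gives $R_{\lambda_1}\le C_a\omega(L/n)$.
\end{proof}

\subsection{Proofs of the corollaries and examples}\label{sec:pfex}

\begin{proof}[Proof of Corollary~\ref{cor:moment}]
For $s\in(0,1/2]$, take $g(z)=1/\{s+(1-z)_+\}$. For $z\le1$, we have $g(z)-g(z-s)\ge\frac s2g(z)^2$, so $G(s)\ge\frac{s^2}4\E g(Z)^2$. Also, since $z_+\le e^{z-1}$,
\[
g(z)^2=\int_0^\infty\gamma e^{-\gamma(s+1-z)}d\gamma\ge e^{-1}\int_1^{1/s}\gamma z_+^\gamma\,d\gamma\qquad(z\le1).
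\]
By symmetry, $\E Z_+^\gamma=\frac12\E|Z|^\gamma$. Therefore
\[
G(s)\ge\frac{a_1s^2}{8e}\int_1^{1/s}\gamma^{1-\alpha}d\gamma\ge
\begin{cases}c\,a_1s^\alpha,&\alpha<2,\\ c\,a_1s^2\log(1/s),&\alpha=2.\end{cases}
\]
It follows that $\rho(C_0\epsilon)\le C_{a_1,\alpha}r_\alpha(\epsilon)$ for $\epsilon\le c_{a_1,\alpha}$. Theorem~\ref{thm:main} gives the first claim when $L/n\le c_{a_1,\alpha}$. For larger $L/n$, the claim follows from the sure bound $|\hat\theta-\theta_0|\le1$, which holds because $\hat\theta\in[Y_{(1)},Y_{(n)}]$.

For $1\le x\le n$, we have $r_\alpha(x/n)\le x^{\max(1,1/\alpha)}r_\alpha(1/n)$. Using the sure bound again when $x>n$, we obtain
\[
\Pb\bigl\{|\hat\theta-\theta_0|>C_{a_1,\alpha}\,x^{\max(1,1/\alpha)}r_\alpha(1/n)\bigr\}\le e^{-x}\qquad\text{for all }x\ge\log8 .
\]
Integrating this tail bound proves the second claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hazard}]
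Let $\bar F(x)=\Pb(Z>x)$. Put $g(x)=1-\bar F(x+s)/\bar F(x)$ if $\bar F(x)>0$, and $g(x)=1$ otherwise. Since the hazard rate is nondecreasing, $g$ is nondecreasing. It is also continuous, with $g(-\infty)=0$. Hence
\[
\E[g(Z)-g(Z-s)]=\int\{\bar F(x)-\bar F(x+s)\}\,dg(x)=\int\bar Fg\,dg=\tfrac12\E g(Z)^2 ,
\]
so $G(s)\ge\frac14\E g(Z)^2$.

The hazard condition gives $p(x+s)\ge\{1-g(x)\}p(x)$. Symmetry and unimodality give $p(x+s)\le p(x)$ for $x\ge-s/2$. For such $x$, we therefore have $0\le\sqrt{p(x)}-\sqrt{p(x+s)}\le g(x)\sqrt{p(x)}$. The integrand defining $H^2(s)$ is symmetric around $-s/2$, so $H^2(s)\le2\E g(Z)^2\le8G(s)$. This implies $\rho(\epsilon)\le\omega(8\epsilon)$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
Let $q(v)=c_\pm|v|^{(\beta-1)/2}$ for $\pm v>0$. This function is locally square integrable. Substituting $x=x_0+sv$ and using dominated convergence, we get
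\[
s^{-\beta}\int_{|x-x_0|\le s}\bigl(\sqrt{p(x+s)}-\sqrt{p(x)}\bigr)^2dx\ \longrightarrow\ \int_{-1}^1\{q(v+1)-q(v)\}^2dv\qquad\text{as }s\downarrow0 .
\]
The limit is positive by the assumption on $c_\pm$. So there are $a',A,s_0>0$ such that, for $s\le s_0$, the integral over $|x-x_0|\le s$ is at least $a's^\beta$, and $a's^\beta\le\chi(s)\le As^\beta$. This gives $\omega(\epsilon)\asymp\epsilon^{1/\beta}$. Condition $(S_a)$ holds for every positive
\[
a\le\min\bigl\{1/2,\ \chi(s_0),\ a'/A,\ (a'/(2A))^{1/\beta}\bigr\}.\qedhere
\]
\end{proof}

\end{document}
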